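\documentclass[11pt]{amsproc}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{setspace}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\onehalfspacing
\setlist{noitemsep}

\title{Matchings and extreme amenability in the rank metric}
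\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unit group of von Neumann's continuous ring over an arbitrary division ring is extremely amenable in the rank topology. For the field of rational numbers, this solves a problem of Schneider and Thom. The same conclusion holds for the analogous completion over any ring with a Sylvester matrix rank function. It also holds for the rings of operators affiliated with a class of non-separable $\mathrm{II}_1$ factors, which answers a question of Schneider. These results follow from a matching theorem and a Ramsey theorem for general linear groups, both with bounds independent of the coefficient ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is concerned with the amenability of general linear groups in the rank metric. A topological group is \emph{amenable} if each of its continuous actions on a non-empty compact Hausdorff space preserves a regular Borel probability measure, and \emph{extremely amenable} if each such action has a fixed point. For a division ring $D$, the diagonal embeddings $\M_{2^k}(D) \to \M_{2^{k+1}}(D)$ preserve the normalized rank. The completion of their inductive limit in the resulting metric is von Neumann's continuous ring $\M_\infty(D)$, which coordinatizes the original example of a continuous geometry \cite{vonneumann,halperin}. Its unit group $\mathrm{A}(D)$ carries a bi-invariant metric, and Carderi and Thom \cite{CarderiThom} proved that $\mathrm{A}(D)$ is extremely amenable if $D$ is a finite field. Their proof uses concentration of measure on the finite groups $\SL_{2^k}(D)$. Over the rationals, the approximating groups are discrete and non-amenable, and it has been an open problem whether $\mathrm{A}(\mathbb{Q})$ is amenable, see \cite[Remark~5.12(1)]{SchneiderIMRN} and \cite[Problem~6.1]{ST26}. We show that $\mathrm{A}(D)$ is extremely amenable for \emph{every} division ring $D$. In fact, $D$ may be replaced by any ring with a Sylvester matrix rank function (see Corollary~\ref{corollary:completions}).

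Our main result asserts that the unit group of a rank ring is extremely amenable as soon as each finite subset of the ring commutes, after a perturbation of small rank, with arbitrarily large systems of matrix units (see Theorem~\ref{theorem:main}). No amenability assumption is made on the ring. This is in contrast with unitary groups of von Neumann algebras, whose amenability in the strong operator topology amounts to injectivity \cite{delaharpe}. The theorem applies to the operators affiliated with certain $\mathrm{II}_1$ factors, such as ultrapowers of McDuff factors (see Corollary~\ref{corollary:factors}). Hence there exists a $\mathrm{II}_1$ factor whose affiliated ring has an amenable unit group, as asked in \cite[Remark~5.12(2)]{SchneiderIMRN}. Our factors do not have separable predual, and we leave the separable case open.

Several related facts were known before. For a non-discrete irreducible, continuous ring, Schneider \cite{SchneiderGAFA} proved that the extremely amenable subgroups of the unit group have a dense union. He also showed that the unit group itself can be non-amenable \cite{SchneiderIMRN}. Schneider and Thom \cite{ST26} proved that these groups have no non-trivial continuous unitary representations, so that amenability and extreme amenability are equivalent for them. Jiang \cite{Jiang} established the same for completions over rings with a Sylvester matrix rank function, and deduced extreme amenability when the coefficient ring is locally finite. To the best of our knowledge, amenability of these completed groups has so far been obtained only by approximation with finite subgroups.

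The point of departure for our approach is the description of amenability by matchings due to Schneider and Thom \cite{ST17,ST18}: it is enough to find finite sets that can be almost matched with their translates along pairs of nearby elements. We produce such matchings by a version of Fell's absorption principle. Given finitely many units $g$ of an arbitrary ring, we construct a single invertible matrix $T$ over that ring and unitriangular \emph{integer} matrices $u_g$ such that each of the differences
\begin{displaymath}
 gT - u_g T u_g^{-1}
\end{displaymath}
has small normalized rank (see Theorem~\ref{theorem:absorption}). On the conjugates of $T$ by unitriangular integer matrices, multiplication by $g$ is thus close to a translation in a nilpotent group, where F\o lner sets are available (see Theorem~\ref{theorem:matchings}). A concentration argument then gives an approximate Ramsey theorem for matrices over arbitrary rings (see Theorem~\ref{theorem:ramsey}), from which the main result follows.

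\vspace{0.2cm}

We proceed in the following order. Section~\ref{section:rank} introduces the rank metrics that we use, and Section~\ref{section:amenability} collects three standard tools related to amenability. The central matrix identity is proved in Section~\ref{section:toeplitz} and turned into matchings in Section~\ref{section:matchings}. Section~\ref{section:ramsey} contains the Ramsey theorem. In Section~\ref{section:unit.groups} we prove the main result and apply it to continuous rings.

\section{Rank metrics and unit groups}\label{section:rank}

We begin by fixing notation for matrices and their ranks. All rings and ring homomorphisms are unital. The unit group of a ring $R$ is denoted by $\GL(R)$, and $\GL_n(R) \defeq \GL(\M_n(R))$. We write $e_{ij}$ for the matrix units, $X \oplus Y$ for the block diagonal sum, and $\UT_n(\Z)$ for the group of upper unitriangular integer matrices. An element $a \in R$ is identified with the scalar matrix $a1_n \in \M_n(R)$. Integer matrices are regarded as matrices over $R$ whenever this is convenient. Note that they commute with all scalar matrices.

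The \emph{inner rank} $\rk_R(X)$ of $X \in \M_n(R)$ is the least $r \geq 0$ such that $X$ is the product of an $n \times r$ matrix and an $r \times n$ matrix over $R$. Over a division ring, this is the usual rank. We put
\begin{displaymath}
 d_R(X,Y) \defeq \tfrac{1}{n}\rk_R(X-Y) \qquad (X,Y \in \M_n(R)).
\end{displaymath}

\begin{lem}\label{lemma:rank} Let $R$ be a ring. \begin{enumerate}
 \item[$(1)$] The inner rank is subadditive with respect to sums and block diagonal sums, and it does not increase under multiplication by a matrix on either side. It is bounded by the number of non-zero rows, and also by the number of non-zero columns.
 \item[$(2)$] The function $d_R$ is a metric on $\M_n(R)$, bounded by $1$ and bi-invariant on $\GL_n(R)$.
 \item[$(3)$] For every ring homomorphism $S \to \M_h(R)$, the induced homomorphism from $(\M_n(S),d_S)$ to $(\M_{nh}(R),d_R)$ is $1$-Lipschitz.
\end{enumerate} \end{lem}

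\begin{proof} We have $\rk_R(X) \leq r$ if and only if $X$ is a sum of $r$ products of a column and a row. This gives (1), and (2) follows. For (3), note that a factorization over $S$ with inner dimension $r$ is mapped to a factorization over $R$ with inner dimension $rh$. \end{proof}

We shall use this lemma freely, in particular for the identification of $\M_n(\M_h(R))$ with $\M_{nh}(R)$. Groups of unrelated sizes are compared as follows.

\begin{remark}\label{remark:padding} Let $m \geq n$, and write $m = qn+p$ with $0 \leq p < n$. Then
\begin{displaymath}
 j_{n,m} \colon \GL_n(R) \to \GL_m(R), \quad X \mapsto X^{\oplus q} \oplus 1_p
\end{displaymath}
is a $1$-Lipschitz homomorphism, and $d_R(j_{n,m}(g1_n),g1_m) \leq n/m$ for every $g \in \GL(R)$. \end{remark}

By a \emph{rank ring} we mean a ring $Q$ together with a function $\rho \colon Q \to [0,1]$ such that \begin{enumerate}
 \item[(1)] $\rho(1) = 1$, and $\rho(a) = 0$ if and only if $a = 0$,
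 \item[(2)] $\rho(a+b) \leq \rho(a)+\rho(b)$ and $\rho(ab) \leq \min\{\rho(a),\rho(b)\}$ for all $a,b \in Q$,
 \item[(3)] $\rho(e+f) = \rho(e)+\rho(f)$ for all idempotents $e,f \in Q$ with $ef=fe=0$.
\end{enumerate}
We require neither regularity nor completeness. The metric $d_\rho(a,b) \defeq \rho(a-b)$ is bi-invariant on $\GL(Q)$, and we always regard $\GL(Q)$ as a topological group by means of this metric.

\begin{lem}\label{lemma:lipschitz} If $(Q,\rho)$ is a rank ring, then every ring homomorphism $\phi \colon \M_m(R) \to Q$ is $1$-Lipschitz with respect to $d_R$ and $d_\rho$. \end{lem}

\begin{proof} Since $e_{jj} = e_{ji}e_{ii}e_{ij}$, the numbers $\rho(\phi(e_{ii}))$ are all equal. Their sum is $1$, so each of them is $1/m$. A matrix of inner rank $r$ is a sum of $r$ matrices of the form $Ye_{11}Y'$, and therefore its image has rank at most $r/m$. \end{proof}

An \emph{elementary matrix} is one of the form $1+ae_{ij}$ with $i \neq j$. The next statement is Whitehead's lemma, iterated as in \cite[Section~4]{Jiang}. Here $\Z\langle a,b\rangle$ is the free ring on two generators.

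\begin{lem}\label{lemma:whitehead} For every $k \geq 2$, there is a product $W_k(a,b) \in \GL_k(\Z\langle a,b\rangle)$ of at most $6k$ elementary matrices such that all entries of
\begin{displaymath}
 W_k(a,b) - \diag(a,\ldots,a,b^{k-1})
\end{displaymath}
belong to the ideal generated by $ab-1$ and $ba-1$. \end{lem}

\begin{proof} Let $w(a,b) \defeq (1+ae_{12})(1-be_{21})(1+ae_{12})$. Modulo the given ideal,
\begin{displaymath}
 w(a,b)\,w(-1,-1) \equiv \begin{pmatrix} 0 & a \\ -b & 0 \end{pmatrix}\begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix} = \begin{pmatrix} a & 0 \\ 0 & b \end{pmatrix}.
\end{displaymath}
Place the left-hand side in the rows and columns $i$ and $k$ of the identity matrix, and take the product over $i = 1,\ldots,k-1$. \end{proof}

\section{F\o lner sets and extreme amenability}\label{section:amenability}

We now record the facts about amenability and concentration that will be needed. Nilpotent groups are amenable, and a partial injection of a finite set extends to a permutation. Hence F\o lner's theorem has the following special case.

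\begin{thm}[\cite{folner}]\label{theorem:folner} Let $E$ be a finite subset of a nilpotent group $N$, and let $\delta > 0$. Then there are a finite non-empty set $F \subseteq N$ and permutations $\pi_g$ $(g \in E)$ of $F$ such that
\begin{displaymath}
 \forall g \in E \colon \quad |\{ x \in F \mid \pi_g(x) = gx \}| \geq (1-\delta)|F| .
\end{displaymath}
The same statement holds with $xg$ in place of $gx$. \end{thm}

A covering of a metric space is \emph{uniform} if there is $\epsilon > 0$ such that every ball of radius $\epsilon$ lies in one of its members. We use Pestov's criterion for extreme amenability in the formulation of \cite[Section~8]{ST17}.

\begin{thm}[\cite{pestovbook}]\label{theorem:pestov} A group $G$ with a bi-invariant metric is extremely amenable if and only if, for each finite set $E \subseteq G$ and each finite uniform covering $\mathcal{U}$ of $G$, some translate $Ex$ with $x \in G$ is contained in a member of $\mathcal{U}$. \end{thm}

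The last tool is the simplest instance of the martingale method, see \cite{MilmanSchechtman}. The symbol $\mathbb{E}$ denotes the average over a finite set.

\begin{lem}\label{lemma:variance} Let $\Omega$ be a product of $k$ finite non-empty sets. Suppose that $\phi \colon \Omega \to \mathbb{R}$ changes by at most $1/k$ whenever a single coordinate is changed. Then $\mathbb{E}|\phi - \mathbb{E}\phi| \leq k^{-1/2}$. \end{lem}

\begin{proof} Let $\phi_i$ be the conditional expectation of $\phi$ given the first $i$ coordinates. The $k$ differences $\phi_i-\phi_{i-1}$ are pairwise orthogonal and bounded by $1/k$, and their sum is $\phi - \mathbb{E}\phi$. Thus $\mathbb{E}|\phi-\mathbb{E}\phi|^2 \leq 1/k$, and the Cauchy--Schwarz inequality gives the assertion. \end{proof}

\section{Interpolation and Toeplitz matrices}\label{section:toeplitz}

The purpose of this section is to prove Lemma~\ref{lemma:key}, which exchanges a multiplication for a conjugation at the cost of an error of small rank. It combines two classical observations. First, the Heisenberg commutation relation has finite-dimensional solutions up to an error of rank one, as in the theory of Calogero--Moser systems \cite{KKS}. Second, a Toeplitz matrix commutes with the shift up to an error of rank two, which is the basis of the theory of displacement rank \cite{KKM}.

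We need a version of the first observation that works in every characteristic. Let $\ell$ be a prime and $\zeta$ a primitive complex $\ell$-th root of unity. The ring $\cO \defeq \Z[\zeta]$ is a free $\Z$-module of rank $\ell-1$. Put
\begin{displaymath}
 \theta_i \defeq \frac{1-\zeta^i}{1-\zeta} \in \cO \quad (1 \leq i \leq \ell), \qquad \Theta \defeq \diag(\theta_1,\ldots,\theta_\ell) \in \M_\ell(\cO).
\end{displaymath}
For $i<j$, the difference $\theta_j-\theta_i = \zeta^i(1-\zeta^{j-i})/(1-\zeta)$ is a unit of $\cO$, because $\zeta$ is a power of $\zeta^{j-i}$.

\begin{lem}\label{lemma:interpolation} There are $U_1,\ldots,U_{\ell-1} \in \M_\ell(\cO)$ such that the matrix $U(\lambda) \defeq 1+\sum_{j=1}^{\ell-1} U_j\lambda^j$ over the polynomial ring $\cO[\lambda]$ satisfies
\begin{displaymath}
 \rk_{\cO[\lambda]}\bigl( U(\lambda)\Theta - (\Theta+\lambda)U(\lambda) \bigr) \leq 1 .
\end{displaymath} \end{lem}

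\begin{proof} Consider the free $\cO[\lambda]$-module of polynomials of degree less than $\ell$ in a further variable $\xi$. The Vandermonde matrix of $\theta_1,\ldots,\theta_\ell$ is invertible over $\cO$, so that $f \mapsto (f(\theta_i))_{i}$ identifies this module with $\cO[\lambda]^\ell$. Let $U(\lambda)$ be the matrix of the translation $f(\xi) \mapsto f(\xi+\lambda)$ under this identification. Its entries have degree less than $\ell$ in $\lambda$, and $U(0) = 1$.

If $f$ has degree at most $\ell-2$ in $\xi$, then $\Theta f = \xi f$. This also applies to $U(\lambda)f$, whence
\begin{displaymath}
 U(\lambda)\Theta f = (\xi+\lambda)f(\xi+\lambda) = (\Theta+\lambda)U(\lambda)f .
\end{displaymath}
Thus, in the basis $1,\xi,\ldots,\xi^{\ell-1}$, the difference in question has at most one non-zero column. \end{proof}

Now let $R$ be any ring and let $h \geq 2$. We put
\begin{displaymath}
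 S \defeq R \otimes_\Z \cO, \qquad B \defeq \M_h(S), \qquad s \defeq \sum_{i=1}^{h-1} e_{i+1,i} \in B, \qquad t \defeq \sum_{i=1}^{h-1} e_{i,i+1} \in B .
\end{displaymath}
The image of $\cO$ is central in $B$. Both shifts $s$ and $t$ are nilpotent, and yet $st = 1-e_{11}$ is close to the identity when $h$ is large. The lower triangular Toeplitz matrices $\sum_{j=0}^{h-1} a_js^j$ with $a_j \in S$ form a subring $S[s]$ of $B$. Since $sS[s]$ is a nilpotent ideal of this subring,
\begin{displaymath}
 N \defeq 1+sS[s]
\end{displaymath}
is a nilpotent subgroup of $\GL(B)$.

Substituting $t$ for $\lambda$ defines a homomorphism $\cO[\lambda] \to B$. We write $U \defeq U(t) \in \M_\ell(B)$ for the image of the matrix from Lemma~\ref{lemma:interpolation}. It is invertible because $(U-1)^h = 0$. Distances in $\M_\ell(B) = \M_{\ell h}(S)$ will be measured by $d_S$.

\begin{lem}\label{lemma:toeplitz} If $y \in S[s]$, then $d_S(Uy,yU) \leq \ell(\ell-1)/h$. \end{lem}

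\begin{proof} For $i<h$ and $k>1$, we have $(ty)_{ik} = y_{i+1,k} = y_{i,k-1} = (yt)_{ik}$. So $ty-yt \in \M_h(S)$ vanishes outside the last row and the first column, and has inner rank at most $2$. By telescoping, $\rk_S(t^jy-yt^j) \leq 2j$. The entries of $U_j$ are central in $B$, and therefore
\begin{displaymath}
 Uy-yU = \sum_{j=1}^{\ell-1} U_j \cdot (t^jy-yt^j)1_\ell .
\end{displaymath}
Over $S$, this matrix has size $\ell h$ and inner rank at most $\sum_{j=1}^{\ell-1} 2j\ell = \ell^2(\ell-1)$. \end{proof}

For $z \in R$ and $x \in N$, consider the diagonal matrix
\begin{displaymath}
 D(z,x) \defeq (1+zs\Theta)x = \diag\bigl( (1+\theta_1 zs)x,\ldots,(1+\theta_\ell zs)x \bigr) \in \GL_\ell(B).
\end{displaymath}
All of its diagonal entries belong to $N$.

\begin{lem}\label{lemma:key} Let $z \in R$ with $z^2 = 0$, and let $x \in N$. Then
\begin{displaymath}
 d_S\bigl( U D(z,x) U^{-1}, (1+z)D(z,x) \bigr) \leq \frac{1}{\ell}+\frac{2\ell^2}{h} .
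\end{displaymath} \end{lem}

\begin{proof} Let $\eta \defeq \ell(\ell-1)/h$, and write $X \approx_\delta Y$ for $d_S(X,Y) \leq \delta$. We apply, in this order, Lemma~\ref{lemma:toeplitz} to $zs$, Lemma~\ref{lemma:interpolation}, the equation $st = 1-e_{11}$ in $B$, and Lemma~\ref{lemma:toeplitz} to $x$. This gives
\begin{align*}
 UD(z,x) = (U+Uzs\Theta)x &\approx_{\eta} (U+zsU\Theta)x \\
 &\approx_{1/\ell} (1+zs\Theta+zst)Ux \\
 &\approx_{1/h} (1+zs\Theta+z)Ux \\
 &\approx_{\eta} (1+zs\Theta+z)xU .
\end{align*}
As $z^2=0$, the last expression equals $(1+z)D(z,x)U$. It remains to multiply by $U^{-1}$ on the right and to note that $2\eta+1/h \leq 2\ell^2/h$. \end{proof}

\section{Matchings in general linear groups}\label{section:matchings}

The matrix $D(z,x)$ depends on $z$, whereas we need one matrix that serves finitely many elements at once. We obtain it by listing a F\o lner set of $N$ along the diagonal. For each $z$ separately, this list can be rearranged, up to a small error, into blocks of the form $D(z,x)$.

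\begin{prop}\label{proposition:square.zero} Let $R$ be a ring, let $Z \subseteq R$ be a finite set with $z^2=0$ for all $z \in Z$, and let $\epsilon > 0$. Then there exist $m \geq 1$, $T \in \GL_m(R)$ and $u_z \in \UT_m(\Z)$ $(z \in Z)$ such that
\begin{displaymath}
 \forall z \in Z \colon \quad d_R\bigl( (1+z)T, u_zTu_z^{-1} \bigr) \leq \epsilon .
\end{displaymath} \end{prop}

\begin{proof} Choose a prime $\ell$ and then $h \geq 2$ such that $1/\ell+2\ell^2/h \leq \epsilon/2$, and adopt the notation of Section~\ref{section:toeplitz}. By Theorem~\ref{theorem:folner}, there are a finite non-empty set $F \subseteq N$ and permutations $\pi_{z,i}$ of $F$, where $z \in Z$ and $1 \leq i \leq \ell$, such that
\begin{equation}\label{equation:folner}
 |\{ x \in F \mid \pi_{z,i}(x) = (1+\theta_izs)x \}| \geq (1-\epsilon/4)|F| .
\end{equation}
We work with matrices over $B$ indexed by $I \defeq F \times \{1,\ldots,\ell\}$. Let $T$ be the diagonal matrix whose entry at $(x,i)$ is $x$. It is invertible and does not depend on $z$. For $z \in Z$, let $P_z$ be the permutation matrix that sends the basis vector $(x,i)$ to $(\pi_{z,i}(x),i)$, and put
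\begin{displaymath}
 T_z \defeq P_z \Bigl( \bigoplus_{x \in F} D(z,x) \Bigr) P_z^{-1}, \qquad u_z \defeq P_z \Bigl( \bigoplus_{x \in F} U \Bigr) P_z^{-1} .
\end{displaymath}
The matrices $P_z^{-1}TP_z$ and $P_z^{-1}T_zP_z$ are diagonal, with entries $\pi_{z,i}(x)$ and $(1+\theta_izs)x$ at $(x,i)$, respectively. Hence $d_S(T,T_z) \leq \epsilon/4$ by \eqref{equation:folner}. Since $P_z$ commutes with the scalar $1+z$, Lemma~\ref{lemma:key} gives $d_S((1+z)T_z,u_zT_zu_z^{-1}) \leq \epsilon/2$. Consequently,
\begin{equation}\label{equation:absorption}
 d_S\bigl( (1+z)T, u_zTu_z^{-1} \bigr) \leq \tfrac{\epsilon}{4}+\tfrac{\epsilon}{2}+\tfrac{\epsilon}{4} = \epsilon .
\end{equation}

We are left to bring the matrices $u_z$ into the required form. By construction, $u_z = 1+\sum_{j=1}^{\ell-1} C_{z,j}t^j$ for certain $I \times I$ matrices $C_{z,j}$ over $\cO$. Regard all matrices as matrices over $S$ indexed by $\{1,\ldots,h\} \times I$, and divide them into $h \times h$ blocks according to the first index. Then $u_z$ has identity blocks on the diagonal, the blocks $C_{z,j}$ on the $j$-th superdiagonal for $1 \leq j < \ell$, and zero blocks elsewhere.

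Finally, a $\Z$-basis of $\cO$ gives a homomorphism $\cO \to \M_{\ell-1}(\Z)$, and hence a homomorphism $S \to \M_{\ell-1}(R)$ that sends each element of $R$ to the corresponding scalar matrix. Apply it to all entries, and let $m \defeq h|I|(\ell-1)$. Then $T$ becomes an element of $\GL_m(R)$, and every $u_z$ becomes an upper unitriangular integer matrix. The desired estimate follows from \eqref{equation:absorption} and Lemma~\ref{lemma:rank}(3). \end{proof}

Whitehead's lemma allows us to pass to arbitrary units. Since nothing is assumed about the ring, the size of the matrices can be chosen uniformly.

\begin{thm}\label{theorem:absorption} For all $r \geq 1$ and $\epsilon > 0$, there exist $m \geq 1$ and $u_1,\ldots,u_r \in \UT_m(\Z)$ with the following property: for every ring $R$ and all $g_1,\ldots,g_r \in \GL(R)$, there is $T \in \GL_m(R)$ such that
\begin{displaymath}
 \forall i \in \{1,\ldots,r\} \colon \quad d_R\bigl( g_iT, u_iTu_i^{-1} \bigr) \leq \epsilon .
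\end{displaymath} \end{thm}

\begin{proof} It suffices to treat the case where $R$ is the integral group ring of the free group with basis $g_1,\ldots,g_r$. Indeed, any $r$ units of any ring are the images of this basis under a ring homomorphism, and Lemma~\ref{lemma:rank}(3) applies.

Choose $k \geq 2$ with $1/k \leq \epsilon/2$. Let $R' \defeq \M_k(R)$ and $w_i \defeq W_k(g_i,g_i^{-1}) \in \GL(R')$. By Lemma~\ref{lemma:whitehead}, $w_i = \diag(g_i,\ldots,g_i,g_i^{1-k})$ is a product of at most $6k$ factors $1+z$ with $z \in R'$ and $z^2=0$. Let $Z$ be the finite set of all $z$ that occur. Proposition~\ref{proposition:square.zero} provides $n \geq 1$, $T \in \GL_n(R')$ and $v_z \in \UT_n(\Z)$ such that
\begin{displaymath}
 \forall z \in Z \colon \quad d_{R'}\bigl( (1+z)T, v_zTv_z^{-1} \bigr) \leq \frac{\epsilon}{12k} .
\end{displaymath}
If $a,b \in \GL(R')$ and $u,v \in \UT_n(\Z)$, then $avTv^{-1} = v(aT)v^{-1}$, and thus
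\begin{displaymath}
 d_{R'}\bigl( abT,(vu)T(vu)^{-1} \bigr) \leq d_{R'}(bT,vTv^{-1}) + d_{R'}(aT,uTu^{-1}) .
\end{displaymath}
By induction on the number of factors, we find $u_i \in \UT_n(\Z)$ with $d_{R'}(w_iT,u_iTu_i^{-1}) \leq \epsilon/2$. Let $m \defeq nk$. Under the identification $\M_n(R') = \M_m(R)$, each $u_i$ is still an upper unitriangular integer matrix. Since $d_R(w_i1_n,g_i1_m) \leq 1/k \leq \epsilon/2$, the assertion follows. \end{proof}

We can now exhibit the matchings announced in the introduction.

\begin{thm}\label{theorem:matchings} For all $r \geq 1$ and $\epsilon > 0$, there exists $m \geq 1$ such that the following holds. For every ring $R$ and every $E \subseteq \GL(R)$ with $|E| \leq r$, there are a finite non-empty family $(X_v)_{v \in F}$ in $\GL_m(R)$ and permutations $\pi_g$ $(g \in E)$ of $F$ such that
\begin{displaymath}
 \forall g \in E \colon \quad |\{ v \in F \mid d_R(gX_v,X_{\pi_g(v)}) \leq \epsilon \}| \geq (1-\epsilon)|F| .
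\end{displaymath}
In particular, if $g \in E$ and $\psi \colon \GL_m(R) \to \mathbb{R}$ is $L$-Lipschitz, then
\begin{equation}\label{equation:invariance}
 \bigl| \mathbb{E}_{v \in F}\, \psi(gX_v) - \mathbb{E}_{v \in F}\, \psi(X_v) \bigr| \leq 2L\epsilon .
\end{equation} \end{thm}

\begin{proof} Take $m$, $T$ and $u_g$ $(g \in E)$ from Theorem~\ref{theorem:absorption}. As $\UT_m(\Z)$ is nilpotent, Theorem~\ref{theorem:folner} gives a finite non-empty set $F \subseteq \UT_m(\Z)$ and permutations $\pi_g$ of $F$ such that, for each $g \in E$, the equation $\pi_g(v) = vu_g$ holds for at least $(1-\epsilon)|F|$ elements $v \in F$. Put $X_v \defeq vTv^{-1}$. If $\pi_g(v) = vu_g$, then, since $g$ commutes with $v$,
\begin{displaymath}
 d_R(gX_v,X_{\pi_g(v)}) = d_R\bigl( v(gT)v^{-1}, v(u_gTu_g^{-1})v^{-1} \bigr) = d_R(gT,u_gTu_g^{-1}) \leq \epsilon .
\end{displaymath}
As $d_R \leq 1$, it follows that $\mathbb{E}_{v \in F}\, d_R(gX_v,X_{\pi_g(v)}) \leq 2\epsilon$, which implies \eqref{equation:invariance}. \end{proof}

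\section{A Ramsey theorem for general linear groups}\label{section:ramsey}

Our next aim is to move the absolute value in \eqref{equation:invariance} inside the average. We do so by concentration of measure on a product of small diagonal pieces. This way of passing from amenability to extreme amenability is familiar from \cite{PestovSchneider,SchneiderGAFA}. The finite form given here has the advantage of being uniform in the ring.

\begin{prop}\label{proposition:concentration} For all $r \geq 1$ and $\epsilon > 0$, there exists $m \geq 1$ such that the following holds. For every ring $R$ and every $E \subseteq \GL(R)$ with $|E| \leq r$, there is a finite non-empty family $(X_v)_{v \in F}$ in $\GL_m(R)$ such that
\begin{displaymath}
 \mathbb{E}_{v \in F}\, |f(gX_v)-f(X_v)| \leq \epsilon
\end{displaymath}
for every $g \in E$ and every $1$-Lipschitz function $f \colon \GL_m(R) \to \mathbb{R}$. \end{prop}

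\begin{proof} Choose an integer $k \geq 36/\epsilon^2$, and let $\Omega \defeq \{0,\ldots,k-1\}^k$. For $g \in E$ and $\omega \in \Omega$, put
\begin{displaymath}
 g^\omega \defeq \diag(g^{\omega_1},\ldots,g^{\omega_k}) \in \GL_k(R).
\end{displaymath}
Apply Theorem~\ref{theorem:matchings}, with parameters $rk^k$ and $\epsilon/8$, to these units of the ring $\M_k(R)$. We obtain a number $n$, depending only on $r$ and $\epsilon$, and a family $(X_v)_{v \in F}$ in $\GL_n(\M_k(R)) = \GL_m(R)$, where $m \defeq nk$.

Fix $g \in E$ and a function $f$ on $\GL_m(R)$ that is $1$-Lipschitz for $d_R$. Then $\psi(X) \defeq |f(gX)-f(X)|$ defines a function that is $2$-Lipschitz for $d_R$, and hence for $d_{\M_k(R)}$. By \eqref{equation:invariance},
\begin{equation}\label{equation:average}
 \mathbb{E}_{v \in F}\, \psi(X_v) \leq \frac{\epsilon}{2} + \mathbb{E}_{v \in F}\, \mathbb{E}_{\omega \in \Omega}\, \psi(g^\omega X_v) .
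\end{equation}

Let $X \in \GL_m(R)$. The function $\phi(\omega) \defeq f(g^\omega X)$ satisfies the hypothesis of Lemma~\ref{lemma:variance}. Let $\omega \mapsto \omega^+$ be the permutation of $\Omega$ that adds $1$ modulo $k$ to every coordinate. The matrices $gg^\omega$ and $g^{\omega^+}$ can differ only in the diagonal positions $i$ with $\omega_i = k-1$, so that their distance is at most $1/k$ on average. Therefore,
\begin{displaymath}
 \mathbb{E}_{\omega \in \Omega}\, \psi(g^\omega X) \leq \frac{1}{k} + \mathbb{E}_{\omega \in \Omega}\, |\phi(\omega^+)-\phi(\omega)| \leq \frac{1}{k}+\frac{2}{\sqrt{k}} \leq \frac{\epsilon}{2} .
\end{displaymath}
Inserting this into \eqref{equation:average} proves the proposition. \end{proof}

\begin{thm}\label{theorem:ramsey} For all $r,c \geq 1$ and $\epsilon > 0$, there exists $m_0 \geq 1$ with the following property. Let $m \geq m_0$, let $R$ be a ring, let $E \subseteq \GL(R)$ with $|E| \leq r$, and let $\mathcal{C}$ be a covering of $\GL_m(R)$ by at most $c$ sets. Then there are $X \in \GL_m(R)$ and $C \in \mathcal{C}$ such that
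\begin{displaymath}
 \forall g \in E \ \exists Y \in C \colon \quad d_R(gX,Y) < \epsilon .
\end{displaymath} \end{thm}

\begin{proof} Let $n$ be the size given by Proposition~\ref{proposition:concentration} for $r$ and $\epsilon/(3rc)$. Choose $m_0 \geq n$ with $n/m_0 \leq \epsilon/3$. Given $m$, $R$, $E$ and $\mathcal{C}$, we may assume that $\emptyset \notin \mathcal{C}$. Let $(X_v)_{v \in F}$ be the corresponding family in $\GL_n(R)$, and let $j \defeq j_{n,m}$ be as in Remark~\ref{remark:padding}. For each $C \in \mathcal{C}$, the function $f_C \defeq d_R(j(\cdot),C)$ is $1$-Lipschitz on $\GL_n(R)$. Hence there exists $v \in F$ with
\begin{displaymath}
 \sum_{g \in E} \sum_{C \in \mathcal{C}} |f_C(gX_v)-f_C(X_v)| \leq \frac{\epsilon}{3} .
\end{displaymath}
Put $X \defeq j(X_v)$, and pick $C \in \mathcal{C}$ containing $X$. Then $f_C(X_v)=0$, and so, for every $g \in E$,
\begin{displaymath}
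 d_R(gX,C) \leq d_R(gX,j(gX_v)) + f_C(gX_v) \leq \frac{n}{m}+\frac{\epsilon}{3} < \epsilon . \qedhere
\end{displaymath} \end{proof}

The theorem has a geometric consequence for colorings of subspaces. Note that no regularity is assumed of the coloring.

\begin{cor}\label{corollary:subspaces} For all $r,c \geq 1$ and $\epsilon > 0$, there exists $m \geq 1$ such that the following holds. Let $D$ be a division ring, and let $V_1,\ldots,V_r$ be subspaces of the right vector space $D^n$, all of the same dimension $p$. If the $pm$-dimensional subspaces of $D^{nm}$ are colored with $c$ colors, then there exist $X \in \GL_{nm}(D)$ and $pm$-dimensional subspaces $V_1',\ldots,V_r'$, all of one color, such that
\begin{displaymath}
 \forall i \in \{1,\ldots,r\} \colon \quad \dim\bigl( X(V_i^{\oplus m}) \cap V_i' \bigr) \geq (p-\epsilon n)m .
\end{displaymath} \end{cor}

\begin{proof} Let $m \defeq m_0$ be as in Theorem~\ref{theorem:ramsey}. Put $R \defeq \M_n(D)$, and choose $g_i \in \GL(R)$ with $g_i(V_i) = V_1$. Give $Y \in \GL_m(R)$ the color of $Y^{-1}(V_1^{\oplus m})$. The theorem provides $X \in \GL_m(R)$ and matrices $Y_1,\ldots,Y_r$ of one color with $d_R(g_iX^{-1},Y_i) < \epsilon$. By bi-invariance, $Xg_i^{-1}-Y_i^{-1}$ has rank at most $\epsilon nm$ over $D$. So $Xg_i^{-1}$ and $Y_i^{-1}$ agree on a subspace of $V_1^{\oplus m}$ of codimension at most $\epsilon nm$, and we may take $V_i' \defeq Y_i^{-1}(V_1^{\oplus m})$. \end{proof}

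\section{Unit groups of continuous rings}\label{section:unit.groups}

We now transfer Theorem~\ref{theorem:ramsey} to rank rings. The condition that makes this possible is named after its counterpart for $\mathrm{II}_1$ factors \cite{mcduff}.

\begin{definition} A rank ring $(Q,\rho)$ is \emph{McDuff} if, for every finite set $E \subseteq Q$, every $\delta > 0$ and every $m_0 \geq 1$, there exist $m \geq m_0$, a ring $R$ and a homomorphism $\phi \colon \M_m(R) \to Q$ such that
\begin{displaymath}
 \forall x \in E \ \exists a \in R \colon \quad \rho(x-\phi(a1_m)) \leq \delta .
\end{displaymath} \end{definition}

The approximants of a unit in this definition need not be units of $R$. As in \cite[Section~4]{Jiang}, this is remedied by Whitehead's lemma.

\begin{lem}\label{lemma:approximation} Let $(Q,\rho)$ be a McDuff rank ring, let $E \subseteq \GL(Q)$ be finite, and let $n \geq 1$ and $\epsilon > 0$. Then there exist a ring $R$, units $w_g \in \GL(R)$ $(g \in E)$ and a $1$-Lipschitz group homomorphism $\iota \colon \GL_n(R) \to \GL(Q)$ such that $d_\rho(\iota(w_g1_n),g) \leq \epsilon$ for all $g \in E$. \end{lem}

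\begin{proof} Choose $k \geq 2$ with $1/k \leq \epsilon/3$. By Lemma~\ref{lemma:whitehead}, there is a number $K$ such that $W_k(a,b)-\diag(a,\ldots,a,b^{k-1})$ is a sum of $K$ matrices of the form $Y(ab-1)Y'$ or $Y(ba-1)Y'$, where $Y,Y' \in \M_k(\Z\langle a,b\rangle)$. Choose $\delta > 0$ with $(2K+1)\delta \leq \epsilon/3$.

Since $(Q,\rho)$ is McDuff, there are $m \geq nk$ with $nk/m \leq \epsilon/3$, a ring $R_0$, a homomorphism $\phi \colon \M_m(R_0) \to Q$ and elements $a_g,b_g \in R_0$ such that
\begin{displaymath}
 d_\rho(\phi(a_g),g) \leq \delta, \qquad d_\rho(\phi(b_g),g^{-1}) \leq \delta \qquad (g \in E).
\end{displaymath}
It follows that $\phi(a_gb_g-1)$ and $\phi(b_ga_g-1)$ have rank at most $2\delta$. Put $R \defeq \M_k(R_0)$ and $w_g \defeq W_k(a_g,b_g) \in \GL(R)$. On $\GL_n(R) = \GL_{nk}(R_0)$, define $\iota \defeq \phi \circ j_{nk,m}$. This homomorphism is $1$-Lipschitz by Lemma~\ref{lemma:rank}(3), Remark~\ref{remark:padding} and Lemma~\ref{lemma:lipschitz}.

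Let $g \in E$. Write $m = qnk+p$ with $0 \leq p < nk$, and consider
\begin{displaymath}
 \Delta \defeq \diag(a_g,\ldots,a_g,b_g^{k-1})^{\oplus qn} \oplus 1_p \in \M_m(R_0).
\end{displaymath}
Then $j_{nk,m}(w_g1_n)-\Delta$ is a sum of $K$ two-sided multiples of the scalar matrices $a_gb_g-1$ and $b_ga_g-1$. Thus $d_\rho(\iota(w_g1_n),\phi(\Delta)) \leq 2K\delta$. Moreover, $\Delta-a_g1_m$ has at most $qn+p$ non-zero rows. Altogether,
\begin{displaymath}
 d_\rho(\iota(w_g1_n),g) \leq 2K\delta + \frac{1}{k}+\frac{nk}{m}+\delta \leq \epsilon . \qedhere
\end{displaymath} \end{proof}

We arrive at the main result.

\begin{thm}\label{theorem:main} The unit group of every McDuff rank ring is extremely amenable. \end{thm}

\begin{proof} Let $(Q,\rho)$ be a McDuff rank ring. We verify the condition of Theorem~\ref{theorem:pestov}. Let $E \subseteq \GL(Q)$ be finite and non-empty, and let $\mathcal{U}$ be a finite uniform covering of $\GL(Q)$. Choose $\epsilon > 0$ such that every open ball of radius $2\epsilon$ lies in a member of $\mathcal{U}$. Let $n$ be the number $m_0$ given by Theorem~\ref{theorem:ramsey} for $r = |E|$, $c = |\mathcal{U}|$ and $\epsilon$. For this $n$, take $R$, $(w_g)_{g \in E}$ and $\iota$ from Lemma~\ref{lemma:approximation}.

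For $V \in \mathcal{U}$, let $C_V$ be the set of those $Y \in \GL_n(R)$ for which the open ball of radius $2\epsilon$ around $\iota(Y)$ lies in $V$. These sets cover $\GL_n(R)$. By Theorem~\ref{theorem:ramsey}, there are $X \in \GL_n(R)$, $V \in \mathcal{U}$ and $Y_g \in C_V$ $(g \in E)$ such that $d_R(w_gX,Y_g) < \epsilon$. Then
\begin{displaymath}
 d_\rho(g\iota(X),\iota(Y_g)) \leq d_\rho(g,\iota(w_g1_n)) + d_R(w_gX,Y_g) < 2\epsilon
\end{displaymath}
for every $g \in E$. Hence $E\iota(X) \subseteq V$. \end{proof}

Let us apply this to rank completions. A \emph{Sylvester matrix rank function} on a ring $R$ assigns a non-negative real number $\sigma(X)$ to each rectangular matrix $X$ over $R$, such that $\sigma(0)=0$, $\sigma(1)=1$ and
\begin{displaymath}
 \sigma(XY) \leq \min\{\sigma(X),\sigma(Y)\}, \qquad \sigma\begin{pmatrix} X & Y' \\ 0 & Y \end{pmatrix} \geq \sigma(X \oplus Y) = \sigma(X)+\sigma(Y)
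\end{displaymath}
whenever the sizes fit. Let $(n_k)$ be a \emph{factor sequence}, that is, an unbounded sequence of positive integers each dividing the next. The functions $\sigma/n_k$ on $\M_{n_k}(R)$ are compatible with the diagonal embeddings and define a pseudometric on the inductive limit. The Hausdorff completion $Q$ of the limit is a ring, which we call a \emph{rank completion} over $(R,\sigma)$. The normalized ranks extend continuously to a Sylvester matrix rank function on $Q$, see \cite[Section~2]{Jiang}. Its restriction to $1 \times 1$ matrices makes $Q$ a rank ring in our sense. Here, additivity on orthogonal idempotents $e,f$ holds because $e+f$ and $\diag(e,f)$ factor through each other.

\begin{cor}\label{corollary:completions} Let $R$ be a ring with a Sylvester matrix rank function $\sigma$, and let $Q$ be a rank completion over $(R,\sigma)$. Then $\GL(Q)$ is extremely amenable. In particular, $\mathrm{A}(D) = \GL(\M_\infty(D))$ is extremely amenable for every division ring $D$. \end{cor}

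\begin{proof} A finite subset of $Q$ lies within any prescribed distance of the image of $\M_{n_k}(R)$ for some $k$. For $l > k$, the diagonal embedding identifies $\M_{n_k}(R)$ with the scalar matrices in $\M_{n_l}(R) = \M_{n_l/n_k}(\M_{n_k}(R))$. Since $n_l/n_k \to \infty$ as $l \to \infty$, the rank ring $Q$ is McDuff, and Theorem~\ref{theorem:main} applies. \end{proof}

The other classical source of continuous rings is the theory of $\mathrm{II}_1$ factors. For such a factor $M$, the closed, densely defined operators affiliated with $M$ form a rank ring $\mathrm{R}(M)$, where the rank of an operator is the trace of its range projection, see \cite{MvN,SchneiderIMRN}.

\begin{cor}\label{corollary:factors} Let $M$ be a $\mathrm{II}_1$ factor such that every finite subset of $M$ commutes with a unital copy of $\M_m(\mathbb{C})$ in $M$, for arbitrarily large $m$. Then $\GL(\mathrm{R}(M))$ is extremely amenable. This applies to \begin{enumerate}
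 \item[$(1)$] the tracial tensor product of any uncountable family of $\mathrm{II}_1$ factors,
 \item[$(2)$] the tracial ultrapower of any McDuff $\mathrm{II}_1$ factor, for instance the hyperfinite one, along a non-principal ultrafilter on $\mathbb{N}$.
\end{enumerate} \end{cor}

\begin{proof} Every $x \in \mathrm{R}(M)$ is of the form $ab^{-1}$ with $a,b \in M$: take $b \defeq (1+x^*x)^{-1}$ and $a \defeq xb$. Hence every finite set $E \subseteq \mathrm{R}(M)$ commutes with a system $(f_{ij})$ of $m \times m$ matrix units with $\sum_i f_{ii} = 1$, where $m$ is as large as we please. Let $R$ be the centralizer of this system in $\mathrm{R}(M)$. The homomorphism $\M_m(R) \to \mathrm{R}(M)$, $(a_{ij}) \mapsto \sum_{i,j} a_{ij}f_{ij}$, sends $x1_m$ to $x$ for each $x \in E$. So $\mathrm{R}(M)$ is McDuff, and Theorem~\ref{theorem:main} applies.

In case (1), each element of $M$ is a $\Vert\cdot\Vert_2$-limit of a sequence of elements of finite subproducts. Thus a finite subset of $M$ lies in the tensor product of countably many of the given factors. It commutes with each of the remaining factors, and these contain unital matrix algebras of all sizes.

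In case (2), represent finitely many elements of $M$ by bounded sequences in the given McDuff factor, and fix $m$. For each $n \geq 1$, that factor contains the standard matrix units of a unital $*$-subalgebra $\M_m(\mathbb{C})$ whose commutators with the $n$-th terms of these sequences have $\Vert\cdot\Vert_2$-norm at most $1/n$. The resulting sequences define the required matrix units in the ultrapower. \end{proof}

\begin{remark} The hypothesis of Theorem~\ref{theorem:main} cannot be omitted: if $M$ is the von Neumann algebra of a group that is not inner amenable, then $\GL(\mathrm{R}(M))$ is not amenable \cite{SchneiderIMRN}. We do not know whether $\GL(\mathrm{R}(M))$ is amenable for some $\mathrm{II}_1$ factor $M$ with separable predual, in particular for the separable hyperfinite one. The McDuff property of a factor provides commutators of small $\Vert\cdot\Vert_2$-norm, while our argument needs commutators of small rank. \end{remark}

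We close with an example showing how far the coefficient ring can be from being amenable.

\begin{exmpl} Let $\Gamma$ be any countable group. The von Neumann dimension of the range defines a Sylvester matrix rank function $\sigma$ on $\Z[\Gamma]$. Let $Q$ be a rank completion over $(\Z[\Gamma],\sigma)$. Then $Q$ is separable and complete, and inversion is isometric on $\GL(Q)$, so that $\GL(Q)$ is a Polish group. It is extremely amenable by Corollary~\ref{corollary:completions}. For $\gamma \in \Gamma$, we have $\sigma(1-\gamma) = 1-1/n$ if $\gamma$ has finite order $n$, and $\sigma(1-\gamma)=1$ otherwise. Thus distinct elements of $\Gamma$ have distance at least $1/2$ in $\GL(Q)$. Consequently, every countable group is a discrete subgroup of an extremely amenable Polish group with a bi-invariant metric. \end{exmpl}

\end{document}
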